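\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb,enumerate}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bE}{\mathbb E}
\newcommand{\bH}{\mathbb H}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
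\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{corc}{Corollary C}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{conj}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\title{The derived McKay correspondence for Weyl groups as a Stokes phenomenon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $W$ be a Weyl group acting on a Cartan subalgebra $V$. We prove that the semiorthogonal decomposition of $D^W(V)$ found by Polishchuk and Van den Bergh is the one predicted by the quantum cohomology of the orbifold $[V/W]$. The exponents of the quantum differential equation are the numbers $|h|^2/4$ for the $\mathfrak{sl}_2$-triples $(e,h,f)$, and the Gamma class carries the components of the decomposition onto the Stokes summands. The quantum central charge lifts to a path of stability conditions that leads from the standard heart to this decomposition. This proves the analogues for $[V/W]$ of Gamma Conjecture II and of the noncommutative minimal model program, in every rank. More generally, we determine the equation for every finite subgroup of $O(n)$ and show that its Stokes filtration is spanned by tautological bundles. An important ingredient is a formula for flat sections as Gaussian integrals of characters of the graded Hecke algebra.
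\end{abstract}

\maketitle

\section{Introduction}

Let a finite group $G$ act linearly on $V=\C^n$. For $G\le \mathrm{SL}(2,\C)$, the derived McKay correspondence identifies $D^G(V)$ with the derived category of the minimal resolution of $V/G$ \cite{KV00}. For a reflection group one expects instead that $D^G(V)$ breaks into semiorthogonal pieces. Polishchuk and Van den Bergh \cite{PVdB19} constructed such pieces for Weyl groups from the nilpotent cone. Bhaduri, Davidov, Faber, Honigs, McDonald, Overton-Walker and Spence \cite{BDF24} constructed them in rank two from Hilbert schemes, and left open how they should be matched with conjugacy classes and representations. Both constructions rest on auxiliary geometry. We ask whether the orbifold $[V/G]$ itself selects a decomposition.

Quantum cohomology proposes an answer. Suppose that $G\le O(n)$, and let $\C^*$ scale $V$, with equivariant parameter $\lambda$. The Chen--Ruan cohomology of $[V/G]$ is the space $H$ of class functions on $G$. The twisted sectors of age less than one are the classes of reflections. Fix a real class function $c$ supported on reflections, and let $\star_t$ be the quantum product at the point $tc$. The \emph{quantum differential equation} is
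\begin{equation}\label{qde}
\frac{dF}{dt}+c\star_tF=0,\qquad F\colon\C\to H.
\end{equation}
Call $\limsup_{t\to+\infty}2t^{-2}\log\|F(t)\|$ the \emph{exponent} of $F(t)$. For $u\in\R$, let $\cF_{\le u}$ be the space of solutions of exponent at most $u$, and let $\cF^{\ge u}$ be the space of solutions for which $F(it)$ has exponent at most $-u$. The \emph{Stokes summands} for the first quadrant are
\[
\cS_u:=\cF_{\le u}\cap\cF^{\ge u}.
\]
By homogeneity $t^2$ plays the role of $1/z$ in the usual formulation, so this quadrant is a half-plane in $z$.

Following Iritani \cite{Iri09}, a $\C^*$-equivariant object $\cE$ of $D^G(V)$ determines a solution $F_\cE$. Write the eigenvalues of $g\in G$ as $e^{2\pi ib_j}$ with $0<b_j\le1$, and put $q=e^{2\pi i\lambda}$. Let $\ch\cE(g)$ be the trace of $(g^{-1},q)$ on the derived fiber of $\cE$ at the origin. Then $F_\cE$ is the solution with
\begin{equation}\label{gamma}
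F_\cE(0)=\Gamma_\lambda\cdot\ch\cE,\qquad \Gamma_\lambda(g):=\prod_{j=1}^n\Gamma(b_j+\lambda).
\end{equation}
The following is the transcription to $[V/G]$ of conjectures that are usually stated for projective varieties.

\begin{conj}[{cf.\ \cite{Dub98,GGI16,SS20,HL23}}]\label{conj}
There is a semiorthogonal decomposition of $D^G(V)$ into subcategories $\cC_u$, ordered by increasing $u$, such that $\cS_u$ is spanned by the $F_\cE$ with $\cE\in\cC_u$. It is the limit of a path of stability conditions whose central charges come from \eqref{qde}.
\end{conj}

Our main result identifies the $\cC_u$ for every Weyl group. Let $\fg$ be a semisimple Lie algebra with Cartan subalgebra $V$ and Weyl group $W$. Fix a $W$-invariant inner product on the real span of the coroots, and set $c(s)=|a^\vee|/\sqrt2$ for the reflection $s$ with coroot $a^\vee$. For a nilpotent $e\in\fg$ with $\mathfrak{sl}_2$-triple $(e,h,f)$, put $u_e:=|h|^2/4$. The decomposition of \cite{PVdB19} has one component $\cC_e$ for each nilpotent orbit. Let $\cC_u$ be generated by the $\cC_e$ with $u_e=u$.

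\begin{thma}
For every $u\in\R$ and every $\lambda$ that is not a pole of $\Gamma_\lambda$, including $\lambda=0$,
\[
\cS_u=\operatorname{span}\{F_\cE:\ \cE\in\cC_u\text{ is $\C^*$-equivariant}\}.
\]
For $\lambda\notin\mathbb Q$, the space $\cS_u$ has a basis indexed by the Springer pairs $(e,\phi)$ with $u_e=u$, whose initial values are given by Green polynomials:
\[
w\longmapsto\Gamma_\lambda(w)\det(1-q^{-1}w)\sum_k q^{-k}\tr\big(w,H^{2k}(\cB_e)_\phi\big).
\]
\end{thma}

Here $\cB_e$ is the Springer fiber. Theorem A follows from a result about all real groups and all real $c$. The operators $U$, $U^*$ and $\Omega$ in its statement are written out in Definition~\ref{operators}.

\begin{thmb}
Let $G\le O(n)$ be finite.
\begin{enumerate}[(a)]
\item We have $c\star_t=U+\lambda U^*-t\Omega$.
\item The eigenvalues of $\Omega$, counted with multiplicity, can be indexed as $u_\rho$ by the irreducible representations $\rho$ of $G$ so that, for all $u$ and all $\lambda$ as above, the $F_{\cO\otimes\rho}$ with $u_\rho\le u$ form a basis of $\cF_{\le u}$.
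\item If $\lambda\notin\mathbb Q$, then $F_\cE\in\cF^{\ge u}$ if and only if the equivariant Euler characteristic $\chi(\cE,\cO\otimes\rho)$ vanishes at $q^{-1}$ whenever $u_\rho<u$.
\item If $G$ is a Weyl group, then $u_\rho$ is the maximum of $|\nu|^2$ over the irreducible tempered modules of the graded Hecke algebra with parameter $c$ that have real central character $\nu$ and contain $\rho$.
\end{enumerate}
\end{thmb}

Return to the setting of Theorem A. Let $D_0\subset D^W(V)$ consist of the complexes supported at the origin. The \emph{quantum central charge} on $D_0$ is
\[
Z_t(\cO_0\otimes\rho):=\lim_{\lambda\to0}\,(2\pi i\lambda)^{-n}F_{\cO_0\otimes\rho}(t)(1).
\]

\begin{corc}
There is a path in the first quadrant from $t=0$ to infinity along which $Z_t$ lifts to a continuous family of Bridgeland stability conditions on $D_0$, with the following properties. At $t=0$ the semistable objects of phase $0$ are the sheaves. A nonzero object of $D_0$ lies in $\cC_u$ if and only if the phases of all its Harder--Narasimhan factors are $\operatorname{Im}(ut^2)/2\pi+O(1)$ as $t\to\infty$.
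\end{corc}

So Conjecture~\ref{conj} holds in the setting of Theorem A. For other real groups and other $c$ we prove only the statement in $K$-theory given by Theorem B. Our arguments use the invariant quadratic form throughout, and they do not apply to non-real reflection groups such as the groups $G_{12}$, $G_{13}$ and $G_{22}$ of \cite{BDF24}.

The proof relies on two earlier ideas. The first is Tseng's quantum Riemann--Roch theorem \cite{Tse10}, which describes the solutions formally near $t=0$. We turn it into an estimate on the whole real line. The second is the formula of Barbasch, Ciubotaru and Trapa for the square of the Dirac operator of a graded Hecke algebra \cite{BCT12}. We find that their spin Casimir element computes the four-point Gromov--Witten invariants of $[V/G]$.

The closest earlier work concerns the symmetric group acting on two copies of its permutation representation. Okounkov and Pandharipande solved the connection problem for the Hilbert scheme of points in $\C^2$ in terms of Macdonald polynomials \cite{OP10}, and Pandharipande and Tseng related their solution to the derived McKay equivalence \cite{PT19}. In type $A$, Theorem A may be viewed as a Hall--Littlewood counterpart of these results. Stokes summands have also been compared with semiorthogonal components for toric wall-crossings \cite{Iri20}, for standard flips \cite{ShS25}, and equivariantly for projective space \cite{TV21}. For paths of stability conditions on Fano varieties, see \cite{KRZ26}.

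\subsection*{Outline of paper}
Section~\ref{sec:history} gives background, and Section~\ref{sec:groups} defines $U$ and $\Omega$. We study the quantum differential equation in Section~\ref{sec:qde} and solve its adjoint at $\lambda=0$ in Section~\ref{sec:hecke}. Section~\ref{sec:sod} collects what we need from Springer theory. The main results are proved in Section~\ref{sec:proof}, and the four-point invariants are computed in Appendix~\ref{app}.

\subsection{Conventions and notation}
We write $\fa=\R^n$ and $V=\fa\otimes\C$. In a decomposition $\<\mathcal A,\cB\>$ there are no morphisms from $\cB$ to $\mathcal A$. \emph{Graded} means $\C^*$-equivariant, and $\ch\cO_0(g)=\det(1-q^{-1}g)$.

For $g\in G$ put $N_g=(\fa^g)^\perp$, $\ell(g)=\dim N_g$ and $d(g)=\det(1-g|_{N_g})$. The age of $g$ is $\ell(g)/2$, and Euler's reflection formula gives
\begin{equation}\label{gamma0}
\Gamma_0=(2\pi)^{\ell/2}d^{-1/2}.
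\end{equation}
A \emph{root} of $G$ is a vector $\alpha$ of length $\sqrt2$ whose reflection $s_\alpha$ lies in $G$, and $c_\alpha:=c(s_\alpha)$. Roots of $\fg$ are denoted by $a$. We give $H$ the bilinear form $(f_1,f_2)=|G|^{-1}\sum_gf_1(g)f_2(g)$ and the corresponding Hermitian norm. Class functions act on $H$ by pointwise multiplication.

\section{Historical overview}\label{sec:history}

Polishchuk and Van den Bergh conjectured that, for an effective action on a smooth variety $X$ with all $X^g/C(g)$ smooth, $D^G(X)$ decomposes into the derived categories of these quotients \cite{PVdB19}. For every Weyl group they obtained a decomposition indexed by nilpotent orbits, building on work of S.~Kato \cite{Kat15} and Rider \cite{Rid13}. Reflection groups of rank two were treated in \cite{BDF24,Kru25,IN25}, and real reflection groups of rank three in \cite{IN25}. Pan has since given counterexamples among actions on curves \cite{Pan26}.

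A separate line of work begins with Dubrovin \cite{Dub98}, who predicted that the Stokes matrix of a semisimple quantum cohomology is the Euler matrix of an exceptional collection. Galkin, Golyshev and Iritani expressed the flat sections of the exceptional objects through the Gamma class \cite{GGI16}; this is Gamma Conjecture II. Sanda and Shamoto extended it to general semiorthogonal decompositions \cite{SS20}. Halpern-Leistner's noncommutative minimal model program \cite{HL23} proposes that such decompositions arise from paths of stability conditions, also relative to a contraction. In this paper the contraction is $[V/G]\to V/G$.

\section{Finite subgroups of $O(n)$}\label{sec:groups}

In this section we define the operators in Theorem B. Let $N$ be a Euclidean space of dimension $\ell$, and let $\mathrm{Cl}(N)$ be its Clifford algebra, with $v^2=|v|^2$. Choose an orthonormal basis, and let $\tp(A)$ be the coefficient of $e_1\cdots e_\ell$ in $A$. Each $g\in O(N)$ has a lift $\tilde g$, a product of unit vectors that is unique up to sign. For $v\in N$ we have
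\begin{equation}\label{cliff}
\tp(vA)=(-1)^{\ell-1}\tp(Av),\qquad \tilde gv=\det(g)\,g(v)\tilde g.
\end{equation}

\begin{lem}\label{top}
We have $|\tp(\tilde g)|=2^{-\ell/2}\det(1-g)^{1/2}$. If $1-g$ is invertible, then
\[
\tp(vw\tilde g)=2\<v,(1-g)^{-1}w\>\tp(\tilde g).
\]
\end{lem}

\begin{proof}
The first formula is multiplicative over orthogonal blocks, and it is clear on a line. A plane rotation by $2\omega$ lifts to $\cos\omega\pm\sin\omega\,e_1e_2$ and has $\det(1-g)=4\sin^2\omega$.

Put $B(v,w)=\tp(vw\tilde g)$, so that $B(v,w)+B(w,v)=2\<v,w\>\tp(\tilde g)$. If $1-g$ is invertible, then $\det g=(-1)^\ell$, and \eqref{cliff} gives $B(w,v)=-B(v,gw)$. Hence $B(v,(1-g)w)=2\<v,w\>\tp(\tilde g)$.
\end{proof}

Let $g\in G$, and let $\beta$ be a root with projection $\beta_0$ to $\fa^g$. If $\beta_0=0$, then $\ell(s_\beta g)=\ell(g)-1$ by parity. If $\beta_0\ne0$, the lemma applied to $N_g\oplus\R\beta_0$ gives
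\begin{equation}\label{dstep}
\fa^{s_\beta g}=\fa^g\cap\beta^\perp,\qquad d(s_\beta g)=|\beta_0|^2d(g),
\end{equation}
and the same holds for $gs_\beta$.

Call an ordered pair of reflections $(s,s')$ \emph{adapted} to $g$ if their roots $\alpha,\beta$ lie in $N_g$ and $N_{ss'g}=N_g$. By Lemma~\ref{top}, the last condition says that $\<\alpha,(1-g)^{-1}\beta\>\neq0$. Choose the signs of $\alpha$ and $\beta$ to make this number positive, and let $\theta(s,s',g)\in[0,\pi)$ be the angle between them. For $s=s'$ the angle is $0$.

\begin{dfn}\label{operators}
For $f\in H$, set
\begin{gather*}
(Uf)(g)=\sum_{\ell(sg)<\ell(g)}c(s)f(sg),\qquad (U^*f)(g)=\sum_{\ell(sg)>\ell(g)}c(s)f(sg),\\
(\Omega f)(g)=\sum_{(s,s')\text{ adapted to }g}c(s)c(s')\Big(\frac12-\frac{\theta(s,s',g)}\pi\Big)f(ss'g).
\end{gather*}
\end{dfn}

These operators are real, and $U^*$ is the transpose of $U$. They change $\ell$ by $1$, $-1$ and $0$ respectively. Our choice of signs says that $\tp(\alpha\beta\tilde g)$ and $\tp(\tilde g)$ have the same sign. Hence $\theta(s',s,ss'g)=\theta(s,s',g)$, and $\Omega$ is symmetric.

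We will need a second expression for $\Omega$. For generic $\xi\in N_g$, let $\Phi_\xi$ be the set of roots in $N_g$ that are positive on $\xi$. A random hyperplane separates two vectors at angle $\theta$ with probability $\theta/\pi$. Therefore $(\Omega f)(g)$ is the average, over unit vectors $\xi\in N_g$, of
\begin{equation}\label{spin}
\frac12\sum_{\alpha,\beta\in\Phi_\xi}c_\alpha c_\beta\,\sign\<\alpha,(1-g)^{-1}\beta\>\,f(s_\alpha s_\beta g),
\end{equation}
where $\sign0=0$.

\section{The quantum differential equation}\label{sec:qde}

In this section we derive the equation and estimate its solutions on the real line.

\subsection{The quantum product}
By localization, the Gromov--Witten theory of $[V/G]$ is that of $BG$ twisted by the inverse equivariant Euler class of $V$; see \cite{JK02,Tse10}. Explicitly,
\begin{equation}\label{product}
(c\star_tf)(g')=\sum_{k\ge0}\frac{t^k}{k!}\sum_{s_0\cdots s_kg=g'}c(s_0)\cdots c(s_k)f(g)\,\lambda^{m-\ell(g')}I(s_0,\dots,s_k,g).
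\end{equation}
Here $m$ is the codimension of the subspace fixed by all of $s_0,\dots,s_k,g$. To define $I$, take the component of the moduli space of admissible $G$-covers $\tilde C\to C$ of genus zero curves that contains a cover with monodromy $(s_0,\dots,s_k,g,g'^{-1})$. Integrate over it the equivariant Euler class of the bundle $R^1$ with fibers $H^1(\tilde C,\cO\otimes V)^G$, and divide by its degree over $\overline M_{0,k+3}$.

\begin{prop}\label{prop.product}
We have $c\star_t=U+\lambda U^*-t\Omega$. Thus \eqref{qde} reads $F'=(t\Omega-U-\lambda U^*)F$.
\end{prop}

\begin{proof}
By Riemann--Roch, the rank of $R^1$ is
\[
\frac{k+1}2+\frac{\ell(g)+\ell(g')}2-m\ \le\ \frac{k+1}2.
\]
The moduli space has dimension $k$, so only $k=0$ and $k=1$ contribute. For $k=0$ we have $m=\max(\ell(g),\ell(g'))$, and the rank is zero. These terms give $U+\lambda U^*$.

For $k=1$, the rank is one if $\ell(g)=\ell(g')=m$, that is, if $(s_0,s_1)$ is adapted to $g$. Otherwise it is zero. In the adapted case, Proposition~\ref{fourpoint} shows that $-I$ is the average of $\frac12-\frac\theta\pi$ over the monodromy tuples in the component. The coefficient $c(s_0)c(s_1)f(g)$ is constant on a component. Summing over $g'$ in a conjugacy class, we see that these terms give $-t$ times the transpose of $\Omega$, which is $-t\Omega$.
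\end{proof}

\subsection{Filtrations by growth}
The next lemma is standard.

\begin{lem}\label{growth}
Let $A$ be a real symmetric matrix, and let $B(\lambda)$ be an entire matrix function. The solutions of $F'=(tA+B(\lambda))F$ of exponent at most $u$ form a holomorphic subbundle of the bundle of all solutions over the $\lambda$-plane. Its rank is the number of eigenvalues of $A$ that are at most $u$.
\end{lem}

\begin{proof}
Take $v>u$ such that $A$ has no eigenvalue in $(u,v]$, and let $\Pi_\pm$ be the positive and negative spectral projections of $A-v$. Put $E(t,y)=e^{(A-v)(t^2-y^2)/2}$. The bounded functions $X=e^{-vt^2/2}F$ on $[T,\infty)$, with $F$ a solution, are the bounded solutions of
\[
X(t)=E(t,T)\xi+\int_T^tE(t,y)\Pi_-BX(y)\,dy-\int_t^\infty E(t,y)\Pi_+BX(y)\,dy,\qquad\xi\in\operatorname{im}\Pi_-.
\]
The integral operator has norm $O(\|B\|/T)$. For large $T$ there is thus exactly one $X$ for each $\xi$, locally holomorphic in $\lambda$. The resulting spaces are nested and have the same dimension as $v$ decreases to $u$, so they coincide.
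\end{proof}

\subsection{Tautological bundles}
Suppose that $\lambda>0$. Replace $t$ by $\tau\sqrt\lambda$ and $F$ by $\lambda^{\ell/2}F$. The equation becomes
\begin{equation}\label{rescaled}
\partial_\tau F=\lambda Q(\tau)F,\qquad Q(\tau):=\tau\Omega-U-U^*.
\end{equation}
Let $\Psi(\tau,\lambda)$ be its fundamental solution with $\Psi(0,\lambda)=1$; it is entire. Since $\sum b_j=n-\ell/2$, the function $\lambda^{\ell/2}\Gamma_\lambda$ is a scalar multiple of
\[
\gamma(\lambda):=\prod_{j=1}^n\frac{\Gamma(\lambda+b_j)}{\sqrt{2\pi}\,\lambda^{\lambda+b_j-1/2}e^{-\lambda}}.
\]

\begin{thm}[\cite{Tse10,JK02}]\label{tseng}
There are series $\Theta_\rho\in\tau\C[[\tau]]$ with the following property. If $\Theta$ is the operator that multiplies $\ch(\cO\otimes\rho)$ by $\Theta_\rho$, then each Taylor coefficient in $\tau$ of $\Psi\gamma e^{-\lambda\Theta}$ is bounded as $\lambda\to+\infty$.
\end{thm}

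We recall how this follows from the cited results; compare \cite[\S6]{Zon16}. Equation \eqref{rescaled} is the quantum connection with equivariant parameter $1$ and $z=1/\lambda$. The twisting class is then $\exp\sum_{k\ge1}(-1)^k(k-1)!\ch_k$. By \cite[Corollary 1]{Tse10}, the twisted Lagrangian cone is the image of the cone of $BG$ under an operator $\Delta(z)$, where
\[
\Delta(-z)=\exp\sum_j\sum_{k\ge1}\frac{B_{k+1}(1-b_j)}{k(k+1)}z^k.
\]
This is the Stirling series of $\gamma$. The tangent spaces of the two cones are the images of $H[[z]]$ under the inverse fundamental solutions at $-z$. For $BG$ the quantum product is convolution \cite{JK02}, so the fundamental solutions are the operators $e^{\Theta/z}$ with $\Theta$ diagonal in the basis of irreducible characters. Comparing tangent spaces shows that $\Psi\Delta(-z)e^{-\Theta/z}$ contains no negative powers of $z$. By homogeneity, each coefficient involves only finitely many terms of the twisting class.

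The next proposition extends this formal statement to all real $\tau$, through any crossings of eigenvalues. It is in the spirit of \cite{CDG19}, but we give a direct proof.

\begin{prop}\label{uniform}
The $\Theta_\rho$ are the Taylor series of real analytic functions $\R\to\R$, whose derivatives are the eigenvalues of $Q(\tau)$. For each $\lambda>0$, the operator $\Psi\gamma e^{-\lambda\Theta}$ and its inverse are bounded uniformly in $\tau\in\R$.
\end{prop}

\begin{proof}
\emph{Step 1: the eigenvalues.} By Rellich's theorem \cite[II.6]{Kat76}, we have $Q=\sum_jE_j\Pi_j$, where the $E_j$ are distinct analytic functions on $\R$ and the $\Pi_j$ are analytic families of orthogonal projections. There is also an analytic family of unitary operators $T(\tau)$ with $T(0)=1$ and $\Pi_j(\tau)=T(\tau)\Pi_j(0)T(\tau)^{-1}$.

Let $R_0$ be the coefficientwise limit of $\Psi\gamma e^{-\lambda\Theta}$ as $\lambda\to+\infty$. Then $R_0(0)=1$, and \eqref{rescaled} gives $QR_0=R_0\Theta'$. So $R_0\ch(\cO\otimes\rho)$ is a formal eigenvector of $Q$ with eigenvalue $\Theta'_\rho$. The $E_j$ have distinct Taylor series. Hence there is a $j$ with $\Theta_\rho'=E_j$ and $\ch(\cO\otimes\rho)\in\operatorname{im}\Pi_j(0)$. This proves the first assertion, with $\Theta=\sum_j\Theta_j\Pi_j(0)$ and $\Theta_j=\int_0^\tau E_j$.

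Put $R=T^{-1}\Psi\gamma e^{-\lambda\Theta}$ and $J=-T^{-1}T'$. Then
\[
\partial_\tau R=\lambda[\Theta',R]+JR,\qquad R(0,\lambda)=\gamma(\lambda).
\]

\emph{Step 2: for fixed real $\tau$, $R$ is bounded on $\operatorname{Re}\lambda\ge1$.} By Binet's formula, $\log\gamma$ is the Laplace transform of
\[
\sum_j\frac1x\Big(\frac{e^{-b_jx}}{1-e^{-x}}-\frac1x+b_j-\frac12\Big),
\]
which is holomorphic and bounded on $|\operatorname{Im}x|\le\pi$. Summing its convolution powers gives $\gamma=1+\int_0^\infty r_0(x)e^{-\lambda x}dx$, where $r_0$ is holomorphic and $O(e^{|x|/2})$ on the same strip. Consider the problem
\[
\partial_\tau r=[\Theta',\partial_xr]+Jr,\qquad r(0,x)=r_0(x).
\]
In blocks with respect to the $\Pi_j(0)$, and with $\Theta_{jk}=\Theta_j-\Theta_k$, it says
\[
r_{jk}(\tau,x)=(r_0)_{jk}\big(x+\Theta_{jk}(\tau)\big)+\int_0^\tau(Jr)_{jk}\big(y,x+\Theta_{jk}(\tau)-\Theta_{jk}(y)\big)\,dy.
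\]
We solve this by iteration, for $\tau$ in a thin complex neighborhood of any compact real interval, integrating along the segment $[0,\tau]$. Every iterate evaluates $r_0$ at points $x+\int_0^\tau\Theta'_{j(y)k}(y)\,dy$ with $j(y)$ piecewise constant. These shifts are bounded, and their imaginary parts are less than $1$ if the neighborhood is thin enough. So the $p$th term is $O(C^pe^{|x|/2}/p!)$ for $|\operatorname{Im}x|<1$. The sum $r$ is holomorphic in $(\tau,x)$ and is $O(e^{|x|/2})$.

Let $\tilde R=1+\int_0^\infty r(\tau,x)e^{-\lambda x}dx$. It is bounded on $\operatorname{Re}\lambda\ge1$, and so are its Taylor coefficients in $\tau$. Integration by parts shows that $X=\tilde R-R$ satisfies
\[
\partial_\tau X=\lambda[\Theta',X]+JX-[\Theta',r(\tau,0)]-J,\qquad X(0,\lambda)=0.
\]
Hence the Taylor coefficients of $X$ are polynomials in $\lambda$. They are bounded as $\lambda\to+\infty$ by Theorem~\ref{tseng}, so they are constant. Since $X$ is analytic in $\tau\in\R$, it is independent of $\lambda$. Thus $R=\tilde R-X$ is bounded.

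\emph{Step 3: uniformity.} Fix a real $\tau$ and consider $\big(\frac\lambda{\lambda+1}\big)^nR$ on $\operatorname{Re}\lambda\ge0$. There $\big(\frac\lambda{\lambda+1}\big)^n\gamma$ is continuous and bounded by some constant $C_0$. Since $Q$ and $\Theta$ are self-adjoint, $\Psi$ and $e^{-\lambda\Theta}$ are bounded on $0\le\operatorname{Re}\lambda\le1$ and unitary on the imaginary axis. By Step 2 our function is bounded on the half-plane, and its norm on the boundary is at most $C_0$. By the Phragm\'en--Lindel\"of principle its norm is at most $C_0$ everywhere, whatever $\tau$ is. Finally, $\det(\Psi\gamma e^{-\lambda\Theta})=\det\gamma$ does not depend on $\tau$, so the inverse is bounded too.
\end{proof}

\begin{dfn}\label{urho}
As $\tau\to+\infty$, we have $\Theta_\rho'(\tau)=u_\rho\tau+O(1)$ for an eigenvalue $u_\rho$ of $\Omega$. We call $u_\rho$ the \emph{exponent} of $\rho$.
\end{dfn}

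In other words, each irreducible character is an eigenvector of $Q(0)$, and we follow its eigenvalue analytically to infinity. Every eigenvalue of $\Omega$ arises in this way, with its multiplicity.

\section{Graded Hecke algebras}\label{sec:hecke}

In this section $G=W$ is generated by reflections. Fix a chamber $\fa_+$. The graded Hecke algebra $\bH$ is generated by $\C W$ and commuting elements $\iota(x)$, linear in $x\in\fa$, subject to
\[
\iota(x)s_\alpha-s_\alpha\iota(s_\alpha x)=c_\alpha\<\alpha,x\>\qquad(\alpha\text{ simple}).
\]
For an orthonormal basis $e_j$, the element $\Lambda=\sum\iota(e_j)^2$ is central. Drinfeld's generators \cite{Dri86}
\[
\tilde x=\iota(x)-\frac12\sum_{\beta>0}c_\beta\<\beta,x\>s_\beta
\]
satisfy $w\tilde xw^{-1}=\widetilde{wx}$. So the piecewise linear map
\[
\hat x:=\tilde x+\frac12\sum_{\beta>0}c_\beta|\<\beta,x\>|s_\beta
\]
is $W$-equivariant and agrees with $\iota$ on $\fa_+$. For a finite-dimensional $\bH$-module $M$, define a class function by
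\begin{equation}\label{gauss}
Y_M(t)(g):=\frac{d(g)^{1/2}}{(2\pi)^{n/2}}\int_{\fa^g}\tr_M\big(g\,\Xi(x,t)\big)\,dx,\qquad \Xi:=\exp\Big(-\frac{|x|^2}2+t\hat x-\frac{t^2\Lambda}2\Big).
\end{equation}

\begin{prop}\label{hecke}
We have $Y_M'=(U^*-t\Omega)Y_M$ and $Y_M(0)=\chi_M/\Gamma_0$, where $\chi_M$ is the character of $M|_W$.
\end{prop}

\begin{proof}
The initial value follows from \eqref{gamma0}. Fix $g$, write $L=\fa^g$ and $N=N_g$, and let $W_L$ be the pointwise stabilizer of $L$. Fix a generic $\xi\in N$. The roots outside $N$ cut $L$ into open cones $\Sigma$. The roots that are positive on $\Sigma$, together with $\Phi_\xi$, form a positive system $\Phi_\Sigma$. For $y\in\fa$ put
\[
y^\Sigma=\tilde y+\frac12\sum_{\beta\in\Phi_\Sigma}c_\beta\<\beta,y\>s_\beta.
\]
We have $y^\Sigma=w\iota(w^{-1}y)w^{-1}$ for some $w$ depending on $\Sigma$, so these elements commute. For $y\in L$ they also commute with $W_L$, and $\hat x=x^\Sigma$ on $\Sigma$. Choose orthonormal bases $e_j$ of $L$ and $f_k$ of $N$, and put $\Lambda_N=\sum_k(f_k^\Sigma)^2=\Lambda-\sum_j(e_j^\Sigma)^2$. On $\Sigma$,
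\[
\Xi=\exp\Big(-\frac12\sum_j(x_j-te_j^\Sigma)^2-\frac{t^2}2\Lambda_N\Big),\qquad
\partial_t\Xi=-\sum_je_j^\Sigma\,\partial_{x_j}\Xi-t\Lambda_N\Xi.
\]
We treat the two terms in turn.

Apply the divergence theorem to the first term. A facet shared by cones $\Sigma$ and $\Sigma'$, with unit normal $v$ pointing into $\Sigma$, contributes the integral of $\tr_M(g(v^\Sigma-v^{\Sigma'})\Xi)$. Now $v^\Sigma-v^{\Sigma'}=\sum c_\beta|\beta_0|s_\beta$, summed over the reflections that fix the facet but not $L$. In total we get
\[
\sum_{s_\beta\notin W_L}c_\beta|\beta_0|\int_{L\cap\beta^\perp}\tr_M(gs_\beta\Xi)\,dx.
\]
By \eqref{dstep}, this contributes $(U^*Y_M)(g)$ to $Y_M'(g)$.

For the second term we use the Dirac operator of \cite{BCT12}. In $\operatorname{End}(M)\otimes\mathrm{Cl}(N)$, write
\[
\sum_kf_k^\Sigma\otimes f_k=\mathsf D+\mathsf T,\qquad\mathsf T=\frac12\sum_{\beta\in\Phi_\xi}c_\beta\,s_\beta\otimes\beta.
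\]
Then $\mathsf D=\sum_k\check f_k\otimes f_k$, where $\check y=\tilde y+\frac12\sum_{\beta\in\Phi_\Sigma\setminus\Phi_\xi}c_\beta\<\beta,y\>s_\beta$ is $W_L$-equivariant in $y$. By \eqref{cliff}, $\mathsf D$ anticommutes with $\mathsf T$, and it commutes with $g\otimes\tilde g$ up to the sign $(-1)^{\ell(g)}$. In particular $\Lambda_N\otimes1=\mathsf D^2+\mathsf T^2$. The operator $\Xi$ commutes with $W_L$ and with all $y^\Sigma$, hence with $\mathsf D$. Moving one factor $\mathsf D$ around $\tr_M\otimes\tp$ therefore produces the sign $(-1)^{\ell(g)-1}(-1)^{\ell(g)}$, so this functional vanishes on $\mathsf D^2(g\Xi\otimes\tilde g)$. We obtain
\[
\tr_M(g\Lambda_N\Xi)\tp(\tilde g)=\frac14\sum_{\alpha,\beta\in\Phi_\xi}c_\alpha c_\beta\tr_M(s_\alpha s_\beta g\,\Xi)\tp(\alpha\beta\tilde g).
\]
The element $\alpha\beta\tilde g/2$ lifts $s_\alpha s_\beta g$. By Lemma~\ref{top}, the second term thus contributes $-t$ times \eqref{spin} with $f=Y_M$. This holds for every generic $\xi$, and averaging over $\xi$ completes the proof.
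\end{proof}

An irreducible module $M$ has \emph{real central character} if the weights of $\iota$ on $M$ lie in $\fa$. They then lie in one orbit $W\nu$, and $\Lambda$ acts by $|\nu|^2$. Such a module is \emph{tempered} if every weight is nonpositive on $\fa_+$.

\begin{thm}[{\cite[Theorem 6.5(c)]{Sol10}}]\label{basis}
If $W$ is a Weyl group and $c$ is real, the characters $\chi_M$ of the irreducible tempered modules with real central character form a basis of $H$.
\end{thm}

\section{Semiorthogonal decompositions from Springer theory}\label{sec:sod}

In this section $\fg$, $W$ and $c$ are as in Theorem A, so that $\bH$ has equal parameters. Write $e\le e'$ if $e$ lies in the closure of the orbit of $e'$, and let $Z(e)$ be the centralizer of $e$ in the adjoint group. A \emph{Springer pair} $(e,\phi)$ consists of an orbit and an irreducible representation $\phi$ of $\pi_0Z(e)$ whose multiplicity space $H^*(\cB_e)_\phi$ is nonzero. We let $W$ act trivially on $H^0(\cB_e)$. Cup product makes $K_{e,\phi}:=H^*(\cB_e)_\phi$ a graded $W$-equivariant sheaf on $V$ supported at the origin.

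\begin{thm}\label{springer}
\begin{enumerate}[(a)]
\item \textup{\cite{BM81,DLP88}} The representations $\sigma_{e,\phi}:=\sgn\otimes H^{\mathrm{top}}(\cB_e)_\phi$ are the irreducible representations of $W$. The other constituents of $\sgn\otimes K_{e,\phi}$ are of the form $\sigma_{e',\phi'}$ with $e'>e$. Odd cohomology vanishes.
\item \textup{\cite{KL87,Lus}} The irreducible tempered $\bH$-modules with real central character are modules $M_{e,\phi}$ with $M_{e,\phi}|_W\cong\sgn\otimes K_{e,\phi}$. The multiplicity of a weight $\nu$ is the $\phi$-part of the Euler characteristic of the variety of Borel subalgebras $\fb\ni e,h$ for which $-h/2$ maps to $\nu$ in $\fb/[\fb,\fb]=V$. In particular $|\nu|^2=u_e$.
\item \textup{\cite[\S3]{PVdB19}} Let $\cC_e$ be the thick subcategory generated by the graded sheaf $P_e=H^*_{Z(e)^\circ}(\cB_e)$. In any total order refining $\le$, the $\cC_e$ form a semiorthogonal decomposition of $D^W(V)$.
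\item \textup{\cite{PS22}} Let $\fj$ be an ideal of a Borel subalgebra, contained in its nilradical $\fn$, and let $\fj_\fb$ be the corresponding ideal of any other Borel subalgebra $\fb$. The pushforward of the constant sheaf from $\{(e,\fb):e\in\fj_\fb\}$ to $\fg$ is a sum of shifts of simple summands of the Springer sheaf. The fibers $\cB_{e,\fj}$ have no odd cohomology.
\end{enumerate}
\end{thm}

If $e<e'$, then $u_e<u_{e'}$. Indeed, a conjugate of $e$ lies in the sum of the eigenspaces of $\operatorname{ad}h'$ with eigenvalue at least $2$. Up to conjugacy, $h$ is the unique shortest element with this property \cite{Kem78,Hes78}. So the $\cC_u$, in increasing order, form a semiorthogonal decomposition. Its components are generated by graded objects, so their graded objects decompose the graded category as well.

\begin{lem}\label{components}
The sheaf $K_{e,\phi}$ lies in $\cC_e$. The graded objects of $\cC_{\le u}:=\<\cC_{u'}:u'\le u\>$ are generated by the grading shifts of the $\cO\otimes\sigma_{e,\phi}$ with $u_e\le u$.
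\end{lem}

\begin{proof}
Since odd cohomology vanishes, $P_e$ is free over the polynomial ring $H^*(BZ(e)^\circ)$, with fiber $H^*(\cB_e)$. The Koszul resolution gives the first claim. It also follows that $P_e$ has the same $W$-constituents as $H^*(\cB_e)$.

Duality for $V\to V/W$ identifies $R\Hom(P_{e'},\cO\otimes\sigma)$ with the derived dual of $\Hom_W(\sgn\otimes\sigma,P_{e'})$ over $\C[V]^W$. For $\sigma=\sigma_{e,\phi}$, this vanishes unless $e'\le e$. So $\cO\otimes\sigma_{e,\phi}\in\cC_{\le u_e}$.

Conversely, let $\cE\in\cC_{\le u}$ be graded. It is right orthogonal to the $K_{e,\phi}$ with $u_e>u$. By Theorem~\ref{springer}(a), it is then right orthogonal to the simple sheaves
\[
L_{e,\phi}:=\cO_0\otimes\sgn\otimes\sigma_{e,\phi}
\]
with $u_e>u$. Serre duality gives $\Ext^*(\cE,\cO_0\otimes\sigma_{e,\phi})=0$ for these pairs. So these $\sigma_{e,\phi}$ do not occur in the minimal free resolution of $\cE$.
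\end{proof}

\section{Proofs of the main results}\label{sec:proof}

\subsection{Proof of Theorem B}
Part (a) is Proposition~\ref{prop.product}.

For (b), take $u_\rho$ as in Definition~\ref{urho}, and first let $\lambda>0$. By Proposition~\ref{uniform}, the norm of $F_{\cO\otimes\rho}(t)$ lies between two positive multiples of
\[
e^{\lambda\Theta_\rho(t/\sqrt\lambda)}=e^{u_\rho t^2/2+O(t)}.
\]
So $F_{\cO\otimes\rho}\in\cF_{\le u_\rho}$. By Lemma~\ref{growth} and the identity theorem, this remains true for every $\lambda$ outside the poles of $\Gamma_\lambda$. The $F_{\cO\otimes\rho}$ are linearly independent, and the number with $u_\rho\le u$ equals $\dim\cF_{\le u}$.

For (c), let $F$ be a solution with parameter $\lambda$, and let $F_1$ be a solution with parameter $-\lambda$. We have
\begin{equation}\label{rotate}
\frac d{d\tau}\Big((-i\lambda)^\ell F(i\tau)\Big)=(U^*-\lambda U-\tau\Omega)\,(-i\lambda)^\ell F(i\tau).
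\end{equation}
This is the adjoint of the equation for $F_1$. So $\big(F_1(\tau),(-i\lambda)^\ell F(i\tau)\big)$ is constant, and it defines a perfect pairing. Letting $\tau\to+\infty$ and counting dimensions by Lemma~\ref{growth}, we see that $\cF^{\ge u}$ is the annihilator of the $F_1$ of exponent less than $u$. These are spanned by the $F_{\cO\otimes\rho^*}$ with $u_\rho<u$; note that $u_{\rho^*}=u_\rho$ because $Q$ is real. The reflection formula gives
\[
(-i\lambda)^{\ell(g)}\,\Gamma_{-\lambda}(g)\,\Gamma_\lambda(g)=\frac{(-2\pi i\lambda e^{\pi i\lambda})^n}{\det(1-qg)}.
\]
Evaluating at $\tau=0$, the pairing of $F_{\cO\otimes\rho^*}$ with $F_\cE$ is a nonzero multiple of
\[
\frac1{|G|}\sum_g\frac{\chi_\rho(g)\ch\cE(g)}{\det(1-qg)}.
\]
By Molien's formula, this is $\chi(\cE,\cO\otimes\rho)$ evaluated at $q^{-1}$.

For (d), let $M_1,\dots,M_r$ be the modules of Theorem~\ref{basis}, with central characters $\nu_j$. By Proposition~\ref{hecke}, the $Y_{M_j}$ form a basis of solutions of $Y'=(U^*-t\Omega)Y$. Temperedness shows that $e^{t\hat x}$ is polynomially bounded in $(t,x)$ for $\operatorname{Re}t\ge0$. Hence $e^{|\nu_j|^2t^2/2}Y_{M_j}(t)$ is polynomially bounded in that half-plane. By the Phragm\'en--Lindel\"of principle, a nonzero holomorphic function with such a bound cannot have negative exponent. So the exponent of a nonzero combination of the $Y_{M_j}$ is the largest $-|\nu_j|^2$ that occurs in it. By Lemma~\ref{growth}, the $|\nu_j|^2$ are the eigenvalues of $\Omega$.

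For a solution $F$ at $\lambda=0$, the number $(Y_{M_j},F)$ is constant. As in (c), it follows that $\cF_{\le u}$ is the annihilator of the $Y_{M_j}$ with $|\nu_j|^2>u$. Finally, $(Y_{M_j},F_{\cO\otimes\rho})$ is the multiplicity of $\rho$ in $M_j$. Together with (b), this proves (d).\qed

\subsection{Proof of Theorem A}
By Theorem B(d) and Theorem~\ref{springer}(a),(b), the exponent of $\sigma_{e,\phi}$ is $u_e$. Let $\cT_u$ be the span of the $F_\cE$ for graded $\cE\in\cC_u$. The map $\cE\mapsto F_\cE$ identifies the graded Grothendieck group, specialized at $q$, with the space of solutions. So this space is $\bigoplus_u\cT_u$. Lemma~\ref{components} and Theorem B(b) give
\[
\bigoplus_{u'\le u}\cT_{u'}=\cF_{\le u}.
\]
In particular, $\dim\cT_u$ is the multiplicity of $u$ as an eigenvalue of $\Omega$.

If $\cE\in\cC_u$ and $u_\rho<u$, then $\Ext^*(\cE,\cO\otimes\rho)=0$ by Lemma~\ref{components}. By Theorem B(c), $F_\cE\in\cF^{\ge u}$ for $\lambda\notin\mathbb Q$. By Lemma~\ref{growth} and continuity, this holds for all $\lambda$ outside the poles. Comparing dimensions gives $\bigoplus_{u'\ge u}\cT_{u'}=\cF^{\ge u}$, and therefore $\cT_u=\cS_u$.

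The last formula in the theorem is $F_{K_{e,\phi}}(0)$. For $\lambda\notin\mathbb Q$, these functions form a basis of $H$ by Theorem~\ref{springer}(a). Since $K_{e,\phi}\in\cC_e$, those with $u_e=u$ give a basis of $\cS_u$.\qed

\begin{rmk}
The operator $\Omega$ only relates group elements with the same fixed space, so Definition~\ref{urho} links representations with conjugacy classes. For a symmetric group with $c=1$, it is diagonal. Its value on cycle type $\mu$ is $\sum(\mu_j^3-\mu_j)/12$, which is $u_e$ for the nilpotent of Jordan type $\mu$. For $S_3$, the values are $0,\frac12,2$. In that case the assertion $F_\cO\in\cF_{\le0}$ at $\lambda=0$ comes down to the identity
\[
3\int_0^\infty\!\!\int_t^\infty e^{-3t^2/4-y^2/4}\,dy\,dt=\frac{2\pi}{\sqrt3}=\Gamma(\tfrac13)\Gamma(\tfrac23).
\]
\end{rmk}

\subsection{Proof of Corollary C}
Write $t=i\tau$. By \eqref{gamma0}, the initial value of $(2\pi i\lambda)^{-n}(-i\lambda)^\ell F_{\cO_0\otimes\rho}(i\tau)$ tends to $\sgn\cdot\chi_\rho/\Gamma_0$ as $\lambda\to0$. Comparing \eqref{rotate} with Proposition~\ref{hecke}, we see that $Z_t$ exists and that
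\begin{equation}\label{charge}
Z_{i\tau}(K_{e,\phi})=Y_{M_{e,\phi}}(\tau)(1)=\frac{|W|}{(2\pi)^{n/2}}\sum_\nu\int_{\fa_+}e^{-|x|^2/2+\tau\<\nu,x\>-u_e\tau^2/2}\,dx.
\end{equation}
The sum runs over the weights of $M_{e,\phi}$, with multiplicity.

\begin{lem}\label{positive}
For real $\tau\ge0$, the number $Z_{i\tau}(L_{e,\phi})$ is positive for every simple sheaf $L_{e,\phi}$.
\end{lem}

\begin{proof}
For $\tau=0$ it is $\dim\sigma_{e,\phi}$, so let $\tau>0$. By \eqref{charge}, $Z_{i\tau}(K_{e,\phi})$ is the expected value of
\[
N_x:=\#\{(w,\nu):wx+\tau\nu\in\fa_+\}
\]
for a standard Gaussian vector $x$. This count is $W$-invariant, so take $x$ dominant and generic. Let $\fj(x)$ be the sum of the root spaces $\fg_a$ with $a(x)>\tau$. We claim that $N_x=\dim H^*(\cB_{e,\fj(x)})_\phi$.

Take $h\in\fa$. Let $Z(h)$ be its centralizer, with a Borel subgroup $B_h$ containing the torus, and let $\fg_2$ be the $2$-eigenspace of $\operatorname{ad}h$. For regular $y\in\fa$, let $\fb(y)$ be the Borel subalgebra whose roots are positive on $y$. The components of the $h$-fixed locus in the flag variety are copies of $Z(h)/B_h$. They are the orbits of $\fb(y)$ for the $B_h$-dominant $y\in Wx$. Such a component meets $\cB_{e,\fj(x)}$ in the set of $zB_h$ for which $z^{-1}e$ lies in the sum of the $\fg_a\subset\fg_2$ with $a(y)>\tau$. For these roots, $a(y)>\tau$ is equivalent to $a(y-\tau h/2)>0$. So this set is also the intersection of $\cB_e$ with the component through $\fb(y-\tau h/2)$. The identification commutes with $Z(e)\cap Z(h)$, which surjects onto $\pi_0Z(e)$.

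As $y$ varies, a component on which $-h/2$ maps to $\nu$ is obtained $\#\{w:wx+\tau\nu\in\fa_+\}$ times. Passing to $h$-fixed points preserves equivariant Euler characteristics. The claim now follows from Theorem~\ref{springer}(b),(d).

Let $m_{e',\phi'}(x)\ge0$ be the total multiplicity of the simple summand attached to $(e',\phi')$ in Theorem~\ref{springer}(d), for $\fj=\fj(x)$. Taking stalks at $e$ gives $N_x=\sum m_{e',\phi'}(x)\,[K_{e,\phi}:L_{e',\phi'}]$. This matrix of multiplicities is unitriangular, so $Z_{i\tau}(L_{e,\phi})$ is the expected value of $m_{e,\phi}(x)$. With positive probability $\fj(x)=\fn$, and then $m_{e,\phi}(x)=\dim\sigma_{e,\phi}>0$.
\end{proof}

For real $\tau\ge0$ we thus have a stability condition \cite{Bri07} in which every sheaf is semistable of phase $0$. It remains to leave the real axis at large $\tau$.

By Lemma~\ref{components} and Theorem~\ref{springer}(a), $D_0$ is decomposed by the categories $\cK_u=\cC_u\cap D_0$, which are generated by the $K_{e,\phi}$ with $u_e=u$. Let $p$ be their number. The category $\cK_{\ge u}$ consists of the complexes whose cohomology has composition factors $L_{e,\phi}$ with $u_e\ge u$. It is right admissible and stable under Grothendieck duality, hence admissible. The quotient $\cK_{\ge u}/\cK_{>u}\simeq\cK_u$ inherits a heart of finite length whose simple objects are the $K_{e,\phi}$.

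For $m=(m_u)\in\Z^p$, glue the shifts of these hearts by $m_u$ as in \cite[\S1.4]{BBD82}. We get a heart $\cH_m$ of finite length, and $\cH_0$ is the standard heart. The simple objects of $\cH_m$ are the intermediate extensions of the $K_{e,\phi}[m_{u_e}]$. Each agrees with $K_{e,\phi}[m_{u_e}]$ modulo $\cK_{>u_e}$. Each is built by at most $p$ truncations of bounded objects, so up to shift only finitely many occur as $m$ varies.

Write $x$ in \eqref{charge} in the basis of fundamental coweights, and rescale the coordinates on which $\nu$ is negative. Dominated convergence gives
\[
Z_{i\tau}(K_{e,\phi})\sim C\tau^{-k}e^{-u_e\tau^2/2},\qquad C>0,\quad 0\le k\le n,
\]
uniformly for $|\arg\tau|\le\pi/8$. In this sector the contributions of $\cK_{>u_e}$ are exponentially smaller. Put $\varphi_u=\operatorname{Im}(ut^2)/2\pi$. We can therefore choose $\delta>0$ and $\tau_0$ with the following property on the region $|\tau|\ge\tau_0$, $|\arg\tau|\le\delta$. For every $m$, the simple object of $\cH_m$ attached to $(e,\phi)$ has nonzero central charge, with phase within $1/4p$ of $\varphi_{u_e}+m_{u_e}$.

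Given $\tau$ in this region, choose $\vartheta\in\R$ at distance more than $1/4p$ from all the sets $\varphi_u+\Z$. Define $m$ by $\vartheta<\varphi_u+m_u<\vartheta+1$. Then there is a stability condition with central charge $Z_t$ and slicing $\mathcal P$ such that $\mathcal P(\vartheta,\vartheta+1]=\cH_m$. It has the support property, since $\cH_m$ has finite length and finitely many simple objects.

It does not depend on $\vartheta$. Indeed, let $\vartheta'\in(\vartheta,\vartheta+1)$ be another choice. Then $m\le m'\le m+1$, so $\cH_{m'}$ is the tilt of $\cH_m$ at the torsion pair $(\cH_m\cap\cH_{m'},\cH_m\cap\cH_{m'}[-1])$. All nonzero torsion objects have phase greater than $\vartheta'$, and all nonzero torsion-free objects have phase less than $\vartheta'$. These classes are closed under quotients and subobjects respectively, so $\cH_{m'}=\mathcal P(\vartheta',\vartheta'+1]$. Since $\vartheta$ and $m$ can be kept locally constant, the family is continuous. For real $\tau$, take $\vartheta=-\frac12$ to see that it agrees with the family from Lemma~\ref{positive}.

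Let $\tau$ run from $0$ to $\tau_0$, then along an arc to $\tau_0e^{-i\delta}$, and then radially to infinity. On the last part, $\varphi_{u'}-\varphi_u\to+\infty$ for $u'>u$. Eventually $m_u\ge m_{u'}+2$ for all $u'>u$. There are no morphisms from $\cK_{u'}$ to $\cK_u$, and the sheaves $K_{e,\phi}$ have no negative extensions. So $\cH_m$ is then the direct sum of the shifted hearts of the $\cK_u$. It follows that every object of $\cK_u$ has phases $\varphi_u+O(1)$. The Harder--Narasimhan filtration of any object of $D_0$ therefore eventually refines its semiorthogonal filtration, which gives the converse.\qed

\appendix
\section{Computing the four-point invariants}\label{app}

Let $(s,s')$ be adapted to $g$, and put $N=N_g$ and $\ell=\ell(g)$. We may replace $G$ by the group generated by $s,s',g$, acting on $N$. Choose a family of admissible covers $\tilde C\to C$ over a smooth connected projective curve $B$ that maps onto the component containing the monodromy $(s,s',g,(ss'g)^{-1})$. Denote the marked points by $p_1,\dots,p_4$, and the degree of $B\to\overline M_{0,4}$ by $\delta$. The dual $\bE$ of $R^1$ is the line bundle of invariant sections $\eta$ of $\omega_{\tilde C}\otimes N$.

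\begin{prop}\label{fourpoint}
The number $\deg\bE/\delta$ is the average of $\frac12-\frac\theta\pi$ over the monodromy tuples in the component.
\end{prop}

Extend the inner product bilinearly to $N\otimes\C$. Then $\<\eta,\eta\>$ descends to a section of $\omega_C^2(p_1+\dots+p_4)$. Its leading coefficient at $p_1$ defines a map
\[
\kappa\colon\bE^{\otimes2}\to\mathbb L_1
\]
to the cotangent line at $p_1$, which has degree $\delta$. We will count the zeros of $\kappa$.

\begin{lem}\label{nozero}
If $C$ is smooth, or if its node separates $p_3$ from $p_4$, then $\kappa\ne0$ at $C$.
\end{lem}

\begin{proof}
In these cases $\omega_C(p_3+p_4)$ has a nowhere vanishing section $\zeta$. The form $\<\eta,\eta\>/\zeta$ is a section of $\omega_C(p_1+p_2)$, so its two residues are opposite. At a point over $p_1$ or $p_2$, the value of $\eta$ is a complex multiple of a root, and a root is not isotropic. So if $\kappa(\eta^2)=0$, then $\eta$ vanishes over both $p_1$ and $p_2$. The pullback of $\zeta$ has simple zeros at these points, no other zeros, and poles over $p_3$ and $p_4$. Thus $\eta/\zeta$ is a regular function on $\tilde C$ that vanishes over $p_3$, and $\eta=0$.
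\end{proof}

Next we study the limit in which $p_1$ and $p_2$ collide. Let $\alpha,\beta\in N$ be independent roots at angle $\theta$, spanning a plane $\Pi$, and put $r=s_\alpha s_\beta$. Let $g\in O(N)$, now of arbitrary order, be such that $1-g$ is invertible and $\<\alpha,(1-g)^{-1}\beta\>>0$. Consider the local system on $\mathbb P^1\setminus\{1,0,\infty\}$ with monodromy $(r,g,(rg)^{-1})$. A holomorphic one-form with values in it is \emph{of the first kind} if near each puncture it is $O(|v|^b)\,dv/v$ for some $b>0$, where $v$ is a local coordinate.

\begin{lem}\label{threepoint}
The expansion at $1$ of any nonzero form of the first kind has a nonzero term $v^{\theta/\pi}e\,dv/v$, with $e\in\Pi\otimes\C$ isotropic.
\end{lem}

\begin{proof}
Put $a=\theta/\pi$. Near $1$, such a form is
\[
\eta=\big(x_+v^ae_++x_-v^{1-a}e_-+O(v)\big)\,dv/v,
\]
where $e_\pm$ span the isotropic lines of $\Pi\otimes\C$. Let $\zeta=dz/z$. The only possible pole of $\<\eta,\eta\>/\zeta$ is at $1$, so the residue theorem gives $x_+x_-=0$. If $x_+=x_-=0$, then $\|\eta/\zeta\|^2$ is bounded and subharmonic, and it tends to zero at $0$; so $\eta=0$. This proves the lemma for $a=\frac12$, and we now assume $a\neq\frac12$.

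The forms of the first kind are the logarithmic forms with values in the Deligne extension with exponents in $(0,1]$. The exponents add up to $\ell-1$ at $1$, and to $\ell/2$ at each of $0$ and $\infty$. By Riemann--Roch, the Euler characteristic of this bundle of forms is $1$. So there is exactly one form up to scalars, and exactly one of $x_\pm$ vanishes on it.

Since $g$ and $rg$ do not have eigenvalue $1$, the Deligne extensions form a holomorphic family as $g$ moves in a small complex neighborhood. By semicontinuity, each of the conditions $x_\pm=0$ is closed in $g$. Hence each is locally constant. The map $g\mapsto(1-g)^{-1}-\frac12$ identifies the allowed $g$ with an open half-space of skew operators, which is connected. So we may assume that $g$ is $-1$ on $\Pi^\perp$ and a rotation on $\Pi$.

On the line where $r$ acts by $e^{2i\theta}$, let $g$ act by $e^{2i\omega}$ with $0<\omega<\pi$. Then $\<\alpha,(1-g)^{-1}\beta\>=\sin(\theta+\omega)/\sin\omega$, so $\theta+\omega<\pi$. The form $(z-1)^{\theta/\pi-1}z^{\omega/\pi-1}dz$, with values in this line, is therefore of the first kind, and it has $x_+\ne0$.
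\end{proof}

\begin{proof}[Proof of Proposition~\ref{fourpoint}]
Near the boundary point where $p_1$ and $p_2$ collide, put $p_3=0$, $p_4=\infty$ and $v=\log z$, and let $p_1,p_2$ be at $v=\pm2\epsilon$. Then $\epsilon$ is a coordinate on $\overline M_{0,4}$, and $dv/\epsilon$ generates $\mathbb L_1$. Take a point of $B$ over $\epsilon=0$, a local generator $\eta$ of $\bE$ there, and a nearby cover. Let $(s,s',g,(ss'g)^{-1})$ be the monodromy of this cover, with the first two loops inside the disc $|v|<1$, and put $a=\theta(s,s',g)/\pi$. We claim that $\kappa$ vanishes like $\epsilon^{2a}$.

The limit curve is $C_1\cup C_2$, with $p_1,p_2\in C_1$. Let $\eta_0$ be the limit of $\eta$. If $s=s'$, all components of $\tilde C$ are rational, so $\eta_0$ has nonzero residues at the nodes. Each component over $C_1$ carries two nodes, so $\eta_0$ has no zeros on it. Thus $\kappa\ne0$, as claimed.

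Let $s\ne s'$. The residue of $\eta_0$ at a node is fixed by $r=ss'$, so it lies in $\Pi^\perp\otimes\C$. The $\Pi^\perp$-part of $\eta_0$ is an ordinary form on $C_1$ with at most one simple pole, so the residue vanishes. The dihedral cover of $C_1$ is rational. So $\eta_0$ vanishes over $C_1$, and it is a nonzero form of the first kind on $C_2$.

Put $v=w+\epsilon^2/w$ and $\eta=\psi(w)\,dw/w$. Then $\psi$ is a multivalued holomorphic function on the annulus $2|\epsilon|^2\le|w|\le\frac12$. Since $(dw/w)^2=dv^2/(v^2-4\epsilon^2)$, we have
\[
\kappa(\eta^2)=\tfrac14\<\psi(\epsilon),\psi(\epsilon)\>\,dv/\epsilon.
\]
The norm $\|\psi\|$ is bounded on the outer circle, uniformly in $\epsilon$. It is invariant under $w\mapsto\epsilon^2/w$, so it is bounded on the inner circle too. Let $\sum_{k\in\Z}x_kw^{a+k}$ be the component of $\psi$ along the vector $e$ of Lemma~\ref{threepoint}, in the basis $e,\bar e$ of $\Pi\otimes\C$. Cauchy's estimates on the two circles give
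\[
|x_k\epsilon^{a+k}|\le C|2\epsilon|^{|a+k|},
\]
and $x_0$ has a nonzero limit by Lemma~\ref{threepoint}. Let $X$ and $Y$ be the sums of the $x_k\epsilon^{a+k}$ over even and odd $k$ respectively. Since $|a+k|>a$ for even $k\ne0$, we have $X\sim x_0\epsilon^a$.

The vectors $\psi(\pm\epsilon)$ are complex multiples of real vectors in $\Pi$. For such a vector, $|\<\psi,\psi\>|=\|\psi\|^2$, and $\|\psi\|$ is a fixed multiple of the modulus of its $e$-component. The two residues of $\<\eta,\eta\>/dv$ are opposite, so $|X+Y|=|X-Y|$. Thus $Y/X$ is purely imaginary. It is holomorphic in $\epsilon$ on sectors, hence constant. So $\|\psi(\epsilon)\|$ is a nonzero constant multiple of $|X|$, and the claim follows.

By the claim and Lemma~\ref{nozero}, the number of zeros of $\kappa$ is the sum of $2\theta/\pi$ over the $\delta$ points of $B$ above a fixed small $\epsilon>0$. Therefore $2\deg\bE=\delta-\sum2\theta/\pi$. Since $B$ is connected, every conjugacy class of monodromy tuples in the component occurs equally often among these points. Dividing by $2\delta$ proves the proposition.
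\end{proof}

\end{document}
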